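\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\un}{u^{\mathrm{nr}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\hh}{\mathsf h}
\newcommand{\kk}{\mathsf k}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\dive}{div}

\title{Sharp particle approximation of the Vlasov(--Fokker--Planck)--Navier--Stokes system, down to the critical radius}
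\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles with independent initial data, coupled to the incompressible Navier--Stokes equations on $\T^d$ by a drag force spread over a radius $N^{-\beta}$. No velocity cut-off is imposed, and the noise may be absent. We prove convergence to the Vlasov(--Fokker--Planck)--Navier--Stokes system for every $\beta>0$ when $d=2$, and for every $\beta<1$ when $d=3$. For a centred kernel and $\beta>1/4$, the error is exactly of order $N^{-1/2}$ when $d=2$, and $N^{-1/2}+N^{\beta-1}$ when $d=3$. The threshold is sharp: for $d=3$, $\beta=1$ and a positive definite kernel, the system converges at rate $N^{-1/2}$ to an equation with an explicit, strictly smaller drag coefficient. The previous quantitative result, due to Gouden\`ege, Olivera, Planas and Richard, required a cut-off, a nondegenerate noise and $\beta<1/(4d+2)$, and its rate was logarithmic for the equation without diffusion.
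\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 35Q30, 35Q83, 60H30, 60K35, 76T20.

\tableofcontents

\section{Introduction}

A thin spray is commonly described by the velocity $u$ of the carrier fluid and the phase-space density $F$ of the droplets. On the torus $\T^d=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, they solve
\begin{equation}\label{eq:PDE}
\begin{cases}
\displaystyle\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=\int_{\R^d}\Lambda(v-u)F\dd v,\qquad \dive u=0,\\[2mm]
\displaystyle\partial_tF+v\cdot\nabla_xF+\dive_v\big(\Lambda(u-v)F\big)=\frac{\sigma^2}{2}\Delta_vF,\\[1mm]
(u_0,F_0)=(u^\circ,F^\circ),
\end{cases}
\end{equation}
where $\sigma\ge0$. The Vlasov(--Fokker--Planck)--Navier--Stokes system is the case $\Lambda=I$. We include a drag matrix $\Lambda$ because another value will appear at a critical scale. For the Cauchy problem, see \cite{BDGM,GHMZ} on existence and \cite{HMMM2,HMMM3} on uniqueness.

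Our subject is the derivation of \eqref{eq:PDE} from the fluid-particle system
\begin{equation}\label{eq:part}
\begin{cases}
\displaystyle\partial_tu^N-\Delta u^N+(u^N\cdot\nabla)\chi_A(u^N)+\nabla p^N=\frac1N\sum_{i=1}^NG^{i,N}_t\,\vartheta_\eps(x-X^{i,N}_t),\\
\dive u^N=0,\qquad u^N_0=u^{\circ,N},\\[1mm]
\mathrm dX^{i,N}_t=V^{i,N}_t\dd t,\qquad \mathrm dV^{i,N}_t=-G^{i,N}_t\dd t+\sigma_N\dd B^i_t,\\[1mm]
G^{i,N}_t=V^{i,N}_t-\chi_A\big(u^N_t(X^{i,N}_t)\big).
\end{cases}
\end{equation}
Here the $B^i$ are independent Brownian motions, $\vartheta_\eps$ is a mollifier of radius $\eps=N^{-\beta}$, and $\chi_A$ is a cut-off at level $A$. We are mostly interested in $A=\infty$, for which $\chi_A$ is the identity.

Models of this type were studied by Flandoli, Leocata and Ricci \cite{FLR1,FLR2}. In \cite{FLR2}, where a particle feels a local average of $u^N$, they proved convergence without a rate for $d=2$, $\sigma>0$, $\beta\le1/4$ and independent initial data. They also raised the question of enlarging the range of $\beta$. The work closest to ours is that of Gouden\`ege, Olivera, Planas and Richard \cite{GOPR}, who obtained the first rates for \eqref{eq:part}, in dimensions $2$ and $3$. Their main theorem estimates $u^N-u$ in a Bessel norm and $F^N-F$ in a weighted $L^2$ norm, where $F^N$ is the empirical measure mollified at scale $N^{-\beta}$ in $x$ and $N^{-\alpha}$ in $v$. It assumes
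\[
A<\infty,\qquad \alpha>\beta,\qquad d\beta+(d+1)\alpha<\tfrac12,\qquad \sigma_N\sqrt{\log N}\to\infty.
\]
In particular $\beta<1/(4d+2)$. The resulting bound on these norms is never better than $N^{-1/(6d+8)}$, and it is logarithmic when $\sigma=0$. Existence of solutions without the cut-off is left open there. For rigid spheres with a no-slip condition much less is known. The Vlasov--Stokes equation has been derived for small inertia \cite{HS} and for monokinetic data \cite{HMS}.

\medskip
\noindent\textbf{Main result.} Take independent initial data, $u^{\circ,N}=u^\circ$, $\sigma_N=\sigma\ge0$, $A=\infty$ and a centred mollifier. On any interval on which the limit has a bounded velocity field, \eqref{eq:part} has a unique solution with probability tending to one. The error on the fluid velocity in $L^\infty_tL^2_x$ and on the trajectories is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
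\begin{tabular}{l|l|l}
regime & drag in the limit & error\\\hline
$d\in\{2,3\}$, $0<\beta\le\frac14$ & $\Lambda=I$ & at most $N^{-2\beta+o(1)}$\\
$d=2$, $\beta>\frac14$ & $\Lambda=I$ & exactly of order $N^{-1/2}$\\
$d=3$, $\frac14<\beta<1$ & $\Lambda=I$ & exactly of order $N^{-1/2}+N^{\beta-1}$\\
$d=3$, $\beta=1$ & $\Lambda=(I+\mathbb M)^{-1}$ & exactly of order $N^{-1/2}$
\end{tabular}
\end{center}
In the last line the mollifier has a nonnegative Fourier transform, and $\mathbb M$ is the positive definite matrix \eqref{eq:M}. The precise statements are Theorems~\ref{th:main} and~\ref{th:sharp}. Theorem~\ref{th:bessel} returns to the norms of \cite{GOPR}. It gives convergence under the condition $d(\alpha+\beta)<1$, which is necessary, and an algebraic rate for all $\sigma\ge0$ when $F^\circ$ has some Sobolev regularity. One hypothesis is stronger than in \cite{GOPR}: the initial data are independent. See Remark~\ref{rk:scope}.

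\medskip
The proof follows trajectories and does not use the dissipation in $v$. We use a synchronous coupling \cite{Sz} and a bootstrap on the largest deviation from independent trajectories, as in \cite{BP,LP}. In dimension $3$ the interaction behaves like $1/|x|$, and $\eps$ may be far smaller than this deviation. We then integrate the force along each close encounter and sort the encounters by relative velocity. This idea is due to Hauray and Jabin \cite{HJ}; see also \cite{Gr}. For prescribed pair forces, stronger singularities are now accessible \cite{BDJ,DJ,Coul}. Those results do not cover \eqref{eq:part}, whose forces are implicit, have memory, and are transmitted by a nonlinear equation. Each particle also acts on itself, with strength $1/(N\eps)$ when $d=3$. It is known in computational fluid mechanics that this self-induced flow reduces the drag \cite{HM}. We build the reduction into the comparison dynamics, and this keeps the deviation of order $N^{-1/2}$ up to and including $\beta=1$.

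\paragraph{Organisation of the paper.}
Section~\ref{sec:main} contains the notations and the statements. Section~\ref{sec:PDE} constructs the auxiliary PDE that serves for comparison. In Section~\ref{sec:apriori} we describe the typical configurations of independent particles and bound the drag forces. Section~\ref{sec:drag} compares the true and auxiliary drag forces. The theorems are proved in Section~\ref{sec:proofs}, and well-posedness at fixed $N$ in Appendix~\ref{app}.

\section{Notations and main results}\label{sec:main}

\subsection{Notations and definitions}

The horizon $T>0$ is fixed. We write $Z=(X,V)$, $\langle v\rangle=(1+|v|^2)^{1/2}$, and $\|f\|_{\gamma,p}=\|(I-\Delta)^{\gamma/2}f\|_{L^p(\T^d)}$ for the norm of $H^\gamma_p$. On $\T^d$, $|x|$ is the distance to $0$. Constants $C,c>0$ are deterministic and independent of $N$. All estimates are meant for $N$ large enough.

\paragraph{Mollifiers and cut-off.}
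Let $\vartheta^1,\vartheta^2\in C_c^\infty(\R^d)$ be probability densities, let $\alpha,\beta>0$, and put $\eps=N^{-\beta}$. We denote by $\vartheta_\eps$ the periodisation of $\eps^{-d}\vartheta^1(\cdot/\eps)$, and set
\[
\vartheta^N(x,v)=\vartheta_\eps(x)\,N^{d\alpha}\vartheta^2(N^\alpha v),\qquad F^N_t=\frac1N\sum_{i=1}^N\vartheta^N(\cdot-Z^{i,N}_t).
\]
For $A<\infty$, $\chi_A:\R^d\to\R^d$ is a bounded Lipschitz map with $\chi_A(y)=y$ for $|y|\le A$.

\paragraph{Kernels.}
Let $P$ be the Leray projector. Let $\hh_t$ and $\cO_t$ be the kernels of $e^{t\Delta}$ and $e^{t\Delta}P$ on $\T^d$. We set
\[
K_t=\cO_t*\vartheta_\eps,\qquad \cB(b,b')_t=\int_0^te^{(t-s)\Delta}P\dive(b_s\otimes b'_s)\dd s .
\]

\paragraph{Effective drag.}
When $d=3$, define
\begin{equation}\label{eq:M}
\mathbb M=\frac1{8\pi}\int_{\R^3}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big)\vartheta^1(x)\dd x,\qquad \kappa_N=\frac{\mathbb M}{N\eps}.
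\end{equation}
When $d=2$, put $\kappa_N=0$. In both cases $\Lambda_N=(I+\kappa_N)^{-1}$ and $\Lambda=\lim_N\Lambda_N$. Thus $\Lambda=I$ if $d=2$ or $\beta<1$, and $\Lambda=\Lambda_N=(I+\mathbb M)^{-1}$ if $d=3$ and $\beta=1$.

\paragraph{Solutions.}
A vector field $b$ is \emph{admissible} if it is continuous on $[0,T]\times\T^d$ and $\sup_t t^{1/2}\|\nabla b_t\|_\infty<\infty$. Consider a triple $\pp=(b,\Lambda',\sigma')$ with $b$ admissible, $\Lambda'$ symmetric, $0\le\Lambda'\le I$ and $\sigma'\geq0$. The equation
\begin{equation}\label{eq:lin}
\mathrm dX_t=V_t\dd t,\qquad \mathrm dV_t=-G_t\dd t+\sigma'\dd B_t,\qquad G_t=\Lambda'\big(V_t-b_t(X_t)\big)
\end{equation}
has a unique solution for each path $B$. With $Z_0$ of density $F^\circ$ and independent of $B$, put
\[
J^\pp_{\tau,s}(x)=\E\big[\cO_\tau(x-X_s)G_s\big].
\]
We call $(u,F)$ a \emph{bounded solution} of \eqref{eq:PDE} if $u$ is admissible, $F_t$ is the law of $Z_t$ for $\pp=(u,\Lambda,\sigma)$, and
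\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}u^\circ-\cB(u,u)_t+\int_0^tJ^{(u,\Lambda,\sigma)}_{t-s,s}\dd s.
\end{equation}
Likewise, the fluid equation in \eqref{eq:part} means that $u^N$ is admissible and
\begin{equation}\label{eq:mildN}
u^N_t=e^{t\Delta}u^{\circ,N}-\cB\big(u^N,\chi_A(u^N)\big)_t+\frac1N\sum_j\int_0^tK_{t-s}(\cdot-X^{j,N}_s)G^{j,N}_s\dd s.
\end{equation}
The \emph{auxiliary PDE} is
\begin{equation}\label{eq:aux}
\bar u_t=e^{t\Delta}u^{\circ,N}-\cB(\bar u,\bar u)_t+\int_0^t\vartheta_\eps*J^{(\bar u,\Lambda_N,\sigma_N)}_{t-s,s}\dd s.
\end{equation}
Its solution $\bar u$ is deterministic, depends on $N$, and is constructed in Proposition~\ref{prop:aux}. We denote by $(Z^{i,\infty},G^{i,\infty})$ and $(\bar Z^i,\bar G^i)$ the solutions of \eqref{eq:lin} for $(u,\Lambda,\sigma)$ and $(\bar u,\Lambda_N,\sigma_N)$ respectively. Both use the initial condition and the Brownian motion of the $i$th particle.

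\subsection{Main results}

\paragraph{Hypotheses.}
\begin{assumption}\label{ass:PDE}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $F^\circ$ is a bounded probability density with finite velocity moments of all orders.
\item $u^\circ$ is continuous and divergence-free.
\item System \eqref{eq:PDE} has a bounded solution $(u,F)$ on $[0,T]$.
\end{enumerate}
\end{assumption}

For $\Lambda=I$ and $u^\circ\in H^\gamma_p$ with $d/p<\gamma<1$, condition (c) is the boundedness assumption of \cite{GOPR}. Indeed, the velocity of a bounded weak solution is mild and admissible \cite[Section 3.2]{GOPR}. The superposition principle \cite{Tr} and uniqueness for \eqref{eq:lin} then identify $F_t$ with the law of $Z_t$.

\begin{assumption}\label{ass:part}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item The initial conditions $Z^i_0$ are i.i.d.\ with density $F^\circ$ and independent of $(B^i)_i$.
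\item The fields $u^{\circ,N}$ are deterministic, continuous and divergence-free, and converge uniformly to $u^\circ$. Moreover $\sigma_N\ge0$ and $\sigma_N\to\sigma$.
\item One of the following holds.\\
\emph{Subcritical case:} $d=2$ and $\beta>0$, or $d=3$ and $0<\beta<1$.\\
\emph{Critical case:} $d=3$, $\beta=1$, and the Fourier transform of $\vartheta^1$ is nonnegative.
\end{enumerate}
\end{assumption}

The last condition holds if $\vartheta^1$ is the convolution square of an even density. Let $a=1$, or let $a$ be any number in $[1,2)$ if $\int x\,\vartheta^1(x)\dd x=0$. The deterministic error is
\[
e_N=\|u^{\circ,N}-u^\circ\|_\infty+|\sigma_N-\sigma|+|\Lambda_N-\Lambda|+N^{-a\beta}.
\]
Here $|\Lambda_N-\Lambda|$ is of order $N^{\beta-1}$ if $d=3$ and $\beta<1$, and vanishes otherwise.

\paragraph{Main results.}
The size of the exceptional event depends on the following condition:
\begin{equation}\label{eq:star}
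d=2,\qquad\text{or}\qquad\beta<\tfrac12,\qquad\text{or}\qquad\sigma_N\ge N^{-1/5}\ \text{ for large }N.
\end{equation}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:PDE} and~\ref{ass:part} hold, and let $A=\infty$. Let $m>0$ be arbitrary if \eqref{eq:star} holds, and let $m=1/3$ otherwise. There are events $\Omega_N$ with $\PP(\Omega_N^c)\le CN^{-m}$ on which \eqref{eq:part} has a unique solution on $[0,T]$. For every $q\in[1,\infty)$,
\begin{equation}\label{eq:main1}
\Big\|\one_{\Omega_N}\sup_{t\le T}\Big(\|u^N_t-\bar u_t\|_{L^2}+\max_{i\le N}|Z^{i,N}_t-\bar Z^i_t|\Big)\Big\|_{L^q(\Omega)}\le C_qN^{-1/2}
\end{equation}
and
\begin{equation}\label{eq:main2}
\max_{i\le N}\Big\|\one_{\Omega_N}\sup_{t\le T}\Big(\|u^N_t-u_t\|_{L^2}+|Z^{i,N}_t-Z^{i,\infty}_t|\Big)\Big\|_{L^q(\Omega)}\le C_q\big(N^{-1/2}+e_N\big).
\end{equation}
If $d=2$ or $\beta<1/2$, the norm of $L^2(\T^d)$ can be replaced by that of $L^\infty(\T^d)$.

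In the subcritical case, the same statements hold for every finite $A>\|u\|_\infty$. For such $A$, and under \eqref{eq:star}, the factor $\one_{\Omega_N}$ can be removed.
\end{theorem}

The next result gives the matching lower bound. Put
\[
\mathcal E_N=\sup_{t\le T}\|u^N_t-u_t\|_{L^2}+\frac1N\sum_i\sup_{t\le T}|Z^{i,N}_t-Z^{i,\infty}_t|,
\]
with $\mathcal E_N=\infty$ if the solution does not exist on $[0,T]$.

\begin{theorem}\label{th:sharp}
Let Assumptions~\ref{ass:PDE} and~\ref{ass:part} hold, with $A=\infty$, $u^{\circ,N}=u^\circ$ and $\sigma_N=\sigma$. Then
\[
\lim_{c\downarrow0}\ \limsup_{N\to\infty}\ \PP\Big(\mathcal E_N\le c\big(N^{-1/2}+|\Lambda_N-\Lambda|\big)\Big)=0.
\]
In the critical case, the limit $(u,F)$ does not solve \eqref{eq:PDE} with drag matrix $I$.
\end{theorem}

We finally turn to the quantity estimated in \cite[Theorem 2.1]{GOPR}. Let
\[
\omega(h)=h+\sup_{|y|\le h}\|F^\circ(\cdot+y)-F^\circ\|_{L^2_{x,v}}.
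\]
Then $\omega(h)\to0$ as $h\to0$. If $F^\circ\in H^s$ with $0<s\le1$, then $\omega(h)\le Ch^s$ for $h\le1$.

\begin{theorem}\label{th:bessel}
Let Assumptions~\ref{ass:PDE} and~\ref{ass:part} hold, with $\|u\|_\infty<A<\infty$ and $d(\alpha+\beta)<1$, and take $a=1$. Let $u^\circ,u^{\circ,N}\in H^\gamma_p$, where $d<p<\infty$ and $d/p<\gamma<1$. Then for all $k\ge0$, $q\in[1,\infty)$ and $\zeta\in(0,1)$,
\begin{multline*}
\Big\|\sup_{t\le T}\Big(\|u^N_t-u_t\|_{\gamma,p}+\|\langle v\rangle^k(F^N_t-F_t)\|_{L^2_{x,v}}\Big)\Big\|_{L^q(\Omega)}\\
\le C\Big(\|u^{\circ,N}-u^\circ\|_{\gamma,p}+N^{-\frac12(1-d(\alpha+\beta))+\zeta}+\omega(e_N+N^{-\alpha})^{1-\zeta}\Big).
\end{multline*}
\end{theorem}

\begin{remark}
By independence,
\[
\E\|F^N_0-F^\circ\|_{L^2}^2\ge N^{-1}\big(\|\vartheta^N\|_{L^2}^2-\|F^\circ\|_{L^2}^2\big)\ge cN^{d(\alpha+\beta)-1}.
\]
So the condition $d(\alpha+\beta)<1$ is necessary, and the second term is optimal up to $N^\zeta$. Suppose that $F^\circ\in H^1$, $u^{\circ,N}=u^\circ$, $\sigma_N=\sigma$ and $\alpha=\beta=1/(2d+2)$. The rate is then $N^{-1/(2d+2)+o(1)}$, including for $\sigma=0$.
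\end{remark}

\begin{remark}\label{rk:scope}
The theorem of \cite{GOPR} allows dependent initial data and the endpoint $A=\|u\|_\infty$, which we do not cover. For i.i.d.\ data, our moment condition follows from their Assumption~2(d).

In our range of $\beta$, convergence of the initial empirical measure cannot replace independence. Take $d=3$, $\sigma_N=0$, $\beta=1/2$, $N=n^2$, and $\vartheta^1$ as in the critical case. Repeat each of $n$ independent samples $n$ times. By uniqueness, \eqref{eq:part} is then the critical system with $n$ particles, whose limit has the modified drag.

When $d=3$ we do not treat $\beta>1$, or $\beta=1$ with a general kernel. We do not claim that the mollification error $N^{-a\beta}$ is sharp.
\end{remark}

\section{Preliminary results on the PDE system}\label{sec:PDE}

\subsection{Kernel estimates}

\begin{lemma}\label{lem:kernel}
For $n\in\mathbb N$ and $0<t\le T$,
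\begin{equation}\label{eq:kernel}
|\nabla^n\hh_t(x)|+|\nabla^n\cO_t(x)|\le \frac{C}{(|x|+\sqrt t)^{d+n}},\qquad|\nabla^nK_t(x)|\le \frac{C}{(|x|+\sqrt t+\eps)^{d+n}}.
\end{equation}
If $d=3$, then
\begin{equation}\label{eq:mobility}
\Big|\frac1N\int_0^tK_s(0)\dd s-\kappa_N\Big|\le\frac C{N\sqrt t}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\hh_t$ is the usual Gaussian one. It gives
\[
|\nabla^n(\hh_t*\vartheta_\eps)(x)|\le C(|x|+\sqrt t+\eps)^{-d-n}:
\]
put the derivatives on $\vartheta_\eps$ if $|x|+\sqrt t\le C\eps$, and on $\hh_t$ otherwise. In Fourier variables one checks that $\cO_t=\hh_tI+\int_t^\infty\nabla^2\hh_s\dd s$. The derivatives of $\hh_s$ decay exponentially as $s\to\infty$, so \eqref{eq:kernel} follows by integration.

Let $d=3$, and let $K'_t$ be the analogue of $K_t$ on $\R^3$. It obeys the same formula, and $|K'_t(0)|\le Ct^{-3/2}$ for all $t>0$. For $s\le T$, the nonzero periodic images of the Gaussian give a bounded contribution near $0$, together with their derivatives. Hence $|K_t(0)-K'_t(0)|\le C$ for $t\le T$. Finally $\int_0^\infty K'_t(0)\dd t=\mathbb M/\eps$, since the kernel in \eqref{eq:M} is the fundamental solution of the stationary Stokes equation. This gives \eqref{eq:mobility}.
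\end{proof}

By H\"older's inequality, \eqref{eq:kernel} implies
\begin{equation}\label{eq:smooth}
\|\nabla\cO_t*\varphi\|_\infty\le Ct^{-\frac12-\frac d{2q}}\|\varphi\|_{L^q}\ \ (q\le\infty),\qquad\|K_t*\varphi\|_\infty\le C_qt^{-\frac d{2q}}\|\varphi\|_{L^q}\ \ (q<\infty).
\end{equation}
For $\gamma\in(0,1)$ and $1<p<\infty$ we also use the standard estimates
\begin{equation}\label{eq:heatB}
\|e^{t\Delta}P\varphi\|_{\gamma,p}\le Ct^{-\gamma/2}\|\varphi\|_{L^p},\qquad\|e^{t\Delta}P\dive\varphi\|_{\gamma,p}\le Ct^{-(1+\gamma)/2}\|\varphi\|_{L^p}.
\end{equation}

\subsection{One particle in a given field}

Fix $\eta\in(0,1/10)$; constants may depend on it. Let
\[
R=1+|V_0|+\sup_{0\le s<t\le T}\frac{|B_t-B_s|}{(t-s)^{1/2-\eta}}.
\]
All moments of $R$ are finite. We write $R_i$ for this variable built from $(V^i_0,B^i)$. The triples below satisfy $\|b\|_\infty\le\|u\|_\infty+1$ and $\sigma'\le\sigma+1$.

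\begin{lemma}\label{lem:lin}
(a) The solution of \eqref{eq:lin} satisfies $|V_t|+|G_t|\le CR$ and $|V_t-V_s|\le CR|t-s|^{1/3}$, and the density of $Z_t$ is at most $C$. For $n\in\mathbb N$, $q>1$, $\lambda\ge d$, $\rho>0$ and $0<\tau\le T$,
\begin{gather}
\E\big[R^n|\varphi(X_t)|\big]\le C_{n,q}\|\varphi\|_{L^q},\label{eq:Lq}\\
\E\big[R^n\one_{|x-X_t|\le\rho}\big]\le C_n\rho^{d-\eta},\qquad\E\big[R^n(|x-X_t|+\rho)^{-\lambda}\big]\le C_{n,\lambda}\,\rho^{d-\lambda-\eta},\label{eq:ball}\\
\|\nabla^nJ^\pp_{\tau,t}\|_\infty\le C_n\tau^{-(n+\eta)/2}.\label{eq:J}
\end{gather}
These constants do not depend on $\nabla b$.

(b) For two triples $\pp'=(b',\Lambda',\sigma')$ and $\pp''=(b'',\Lambda'',\sigma'')$, let
\[
\delta(t)=\sup_{s\le t}\|b'_s-b''_s\|_\infty+|\Lambda'-\Lambda''|+|\sigma'-\sigma''|.
\]
Then, with constants that also depend on $\sup_tt^{1/2}\|\nabla b'_t\|_\infty$,
\begin{equation}\label{eq:stab}
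|Z'_t-Z''_t|+|G'_t-G''_t|\le CR\,\delta(t),\qquad\|\nabla^n(J^{\pp'}_{\tau,t}-J^{\pp''}_{\tau,t})\|_\infty\le C_n\delta(t)\,\tau^{-(n+1+\eta)/2}.
\end{equation}
\end{lemma}

\begin{proof}
(a) The pathwise bounds follow from Gr\"onwall's lemma. For a fixed path $B$, the flow of \eqref{eq:lin} is bi-Lipschitz with Jacobian $e^{-t\operatorname{tr}\Lambda'}$. So the density $f$ of $Z_t$ is at most $e^{dT}\|F^\circ\|_\infty$. Splitting the integral at $|v|=L$ and optimising in $L$ gives
\[
\int f\dd v\le C\Big(\int|v|^nf\dd v\Big)^{d/(n+d)}\qquad\text{for every }n.
\]
The density of $X_t$ is therefore bounded in $L^{q'}$ for every $q'<\infty$. Two applications of H\"older's inequality give \eqref{eq:Lq}. The choice $d/q=d-\eta$ gives \eqref{eq:ball}, and \eqref{eq:J} then follows from \eqref{eq:kernel}.

(b) We have $|b'_t(X'_t)-b'_t(X''_t)|\le Ct^{-1/2}\cdot t\sup_{s\le t}|V'_s-V''_s|$. Gr\"onwall's lemma now gives the first estimate. Next, with $\rho=\min(|y'|,|y''|)+\sqrt\tau$,
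\[
|\nabla^n\cO_\tau(y')-\nabla^n\cO_\tau(y'')|\le C|y'-y''|\,\rho^{-d-n-1}.
\]
This follows from the mean value theorem if $|y'-y''|\le\rho/2$, and from the triangle inequality otherwise. Together with the first estimate and \eqref{eq:ball}, it gives the second one.
\end{proof}

\subsection{The auxiliary PDE}

\begin{proposition}\label{prop:aux}
For $N$ large, \eqref{eq:aux} has an admissible solution on $[0,T]$ such that
\begin{equation}\label{eq:auxbounds}
\|\nabla\bar u_t\|_\infty\le Ct^{-1/2},\qquad\|\bar u-u\|_\infty\le Ce_N,\qquad|\bar Z^i_t-Z^{i,\infty}_t|\le CR_ie_N.
\end{equation}
Moreover,
\begin{equation}\label{eq:Gholder}
|\bar G^i_t-\bar G^i_s|\le CR_i\Big(\frac{t-s}t\Big)^{1/3},\qquad0\le s<t\le T.
\end{equation}
In the setting of Theorem~\ref{th:bessel}, $\|\bar u_t-u_t\|_{\gamma,p}\le\|u^{\circ,N}-u^\circ\|_{\gamma,p}+Ce_N$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:lin} with $\eta<2-a$. Let $\Gamma b$ be the right-hand side of \eqref{eq:aux} with $b$ in place of $\bar u$. Let $\mathcal X$ be the set of continuous fields such that
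\[
\|b\|_\infty\le\|u\|_\infty+1,\qquad\|\nabla b_t\|_\infty\le Le^{\mu t}t^{-1/2}.
\]
It is closed under uniform convergence. For $b\in\mathcal X$, \eqref{eq:smooth} and \eqref{eq:J} give
\[
\|\nabla(\Gamma b)_t\|_\infty\le Ct^{-1/2}+CL\int_0^t(t-s)^{-1/2}s^{-1/2}e^{\mu s}\dd s\le C(1+L\mu^{-1/2})e^{\mu t}t^{-1/2},
\]
with $C$ independent of $L$ and $\mu$. Fix $\mu$ and $L$ so large that $u\in\mathcal X$ and $\Gamma$ preserves the gradient bound. By \eqref{eq:stab}, for $b,b'\in\mathcal X$,
\[
\|(\Gamma b-\Gamma b')_t\|_\infty\le C\int_0^t(t-s)^{-3/4}\sup_{s'\le s}\|b_{s'}-b'_{s'}\|_\infty\dd s.
\]
So $\Gamma$ is $\frac12$-Lipschitz for the norm $\|b\|_*=\sup_te^{-\lambda t}\|b_t\|_\infty$, for some $\lambda$ independent of $N$.

Taylor's formula and \eqref{eq:J} give $\|\vartheta_\eps*J^\pp_{\tau,s}-J^\pp_{\tau,s}\|_\infty\le C\eps^n\tau^{-(n+\eta)/2}$ for $n=1$. If $\vartheta^1$ is centred, this also holds for $n=2$, and hence for $n=a$. With \eqref{eq:mild} and \eqref{eq:stab}, we get $\|\Gamma u-u\|_\infty\le Ce_N$. For $N$ large, $\Gamma$ therefore maps $\{b\in\mathcal X:\|b-u\|_*\le e^{-\lambda T}\}$ to itself. Its fixed point $\bar u$ satisfies \eqref{eq:auxbounds}.

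Equation \eqref{eq:aux} gives $\|\bar u_t-e^{(t-s)\Delta}\bar u_s\|_\infty\le C(t-s)^{1/2}$. Also
\[
\|e^{(t-s)\Delta}\bar u_s-\bar u_s\|_\infty\le C\min\big(1,((t-s)/s)^{1/2}\big)\le C((t-s)/t)^{1/2}.
\]
These two bounds, the gradient bound and Lemma~\ref{lem:lin}(a) prove \eqref{eq:Gholder}.

For the last claim, take $a=1$ and $\eta<1-\gamma$. The difference of the last integrands in \eqref{eq:aux} and \eqref{eq:mild} is at most $Ce_N(t-s)^{-(n+1+\eta)/2}$ in $W^{n,\infty}$, for $n=0,1$. By interpolation it is at most $Ce_N(t-s)^{-(\gamma+1+\eta)/2}$ in $H^\gamma_p$, which is integrable. The bilinear terms are compared by \eqref{eq:heatB} and \eqref{eq:auxbounds}.
\end{proof}

\section{Preliminary results and \emph{a priori} estimates on the fluid-particle system}\label{sec:apriori}

From now on we write $X^i,V^i,G^i$ for $X^{i,N},V^{i,N},G^{i,N}$. The following is proved in Appendix~\ref{app}.

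\begin{proposition}\label{prop:wp}
For $A\in(0,\infty]$ and each realisation of the data and the noise, \eqref{eq:part} has a unique maximal solution, defined on an interval $[0,T_N)$. If $T_N<\infty$, then $\|u^N_t\|_\infty$ is unbounded on $[0,T_N)$. If $d=2$ or $A<\infty$, then $T_N=\infty$. If $A<\infty$, then for $t\le T$, $\gamma\in(0,1)$ and $1<p<\infty$,
\begin{equation}\label{eq:crude}
|V^i_t|\le CR_i,\qquad\|u^N_t\|_\infty+\|u^N_t-e^{t\Delta}u^{\circ,N}\|_{\gamma,p}\le C\eps^{-d}\max_iR_i.
\end{equation}
\end{proposition}

In the rest of this section and in Section~\ref{sec:drag}, $A=\infty$.

\paragraph{Scales.}
Let $\nu=\min(\frac1{100},\frac12-\beta)$ if $\beta<\frac12$, and $\nu=\frac1{100}$ otherwise. Set
\[
\ell=N^{-1/3},\qquad r=N^{-1/2+\nu},\qquad r'=(1+2T)r,\qquad\varpi=N^{-1/2+3\nu},\qquad\varsigma=N^{-1/2-\nu}.
\]
The length $\ell$ separates the near field from the far field, and $r$ is the deviation allowed in the bootstrap. The velocity $\varpi$ separates slow from fast encounters. Errors of size $\varsigma$ will be negligible. Note that
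\[
\frac1{Nr}=\frac{r^2}\varpi=\varsigma,\qquad\ell^2=\frac1{N\ell}\le\varsigma.
\]
Put $Q=N^\eta$. We write $x\preceq y$ if $x\le CQ^cy$ with an exponent $c$ that does not depend on $\eta$. We use this notation finitely many times, and take $\eta$ small enough in terms of $\beta$. In particular, $x\preceq\varsigma$ implies $x\le N^{-1/2}$ for large $N$.

\subsection{Typical configurations of the independent particles}

Let $t_-=\max(t-\ell^2,0)$ and
\[
\mu_s=\frac1N\sum_j\bar G^j_s\,\delta_{\bar X^j_s}-\E\big[\bar G^1_s\,\delta_{\bar X^1_s}\big],\qquad\xi_t=\int_0^{t_-}K_{t-s}*\mu_s\dd s.
\]
We use Rosenthal's inequality (see \cite{Pi}): for $q\ge2$ and i.i.d.\ centred variables $Y_j$ in a Hilbert space,
\[
\Big\|\sum_{j\le N}Y_j\Big\|_{L^q(\Omega)}\le C_q\big(N^{1/2}\|Y_1\|_{L^2(\Omega)}+N^{1/q}\|Y_1\|_{L^q(\Omega)}\big).
\]

\begin{lemma}\label{lem:fluct}
Let $q<\infty$. If $|\varphi(x)|\le C(|x|+\rho)^{-d}$ and $\frac12N^{-1/d}\le\rho\le C$, then for all $s$ and $x$,
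\begin{equation}\label{eq:ros}
\|\varphi*\mu_s(x)\|_{L^q(\Omega)}\le C_qN^{-1/2}\rho^{-d/2-\eta}.
\end{equation}
Moreover $\Xi=\sup_{t\le T}\|\xi_t\|_\infty$ satisfies $\|\Xi\|_{L^q(\Omega)}\le C_qN^{-1/2}$.
\end{lemma}

\begin{proof}
We may take $q$ large. By Rosenthal's inequality and \eqref{eq:ball}, the left-hand side of \eqref{eq:ros} is at most $C\rho^{-\eta}\big((N\rho^d)^{-1/2}+(N\rho^d)^{1/q-1}\big)$. This proves \eqref{eq:ros}.

Let $W_s=\sum_\theta\theta^{4/5}\|\hh_\theta*\mu_s\|_{L^q(\T^d)}$, where $\theta$ runs over the powers of $2$ in $[\ell^2/4,T]$. Since $4/5>d/4+\eta/2$, \eqref{eq:ros} with $\rho=\sqrt\theta$ gives $\|W_s\|_{L^q(\Omega)}\le CN^{-1/2}$. For $\tau\in[\ell^2,T]$, choose such a $\theta$ in $[\tau/4,\tau/2]$. By \eqref{eq:smooth},
\[
\|K_\tau*\mu_s\|_\infty=\|K_{\tau-\theta}*\hh_\theta*\mu_s\|_\infty\le C\tau^{-\frac45-\frac d{2q}}W_s.
\]
For $q$ large, H\"older's inequality yields $\Xi\le C\|W\|_{L^q(0,T)}$, and the claim follows.
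\end{proof}

\begin{proposition}\label{prop:event}
Let $m$ be as in Theorem~\ref{th:main}. There are an integer $M$ and events $\Omega_N$, with $\PP(\Omega_N^c)\le CN^{-m}$, on which the following hold.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item\label{E1} $\max_iR_i\le Q$ and $\Xi\le QN^{-1/2}$.
\item\label{E2} $\frac1N\sum_jR_j\one_{|x-\bar X^j_t|\le\rho}\le C\rho^{d-\eta}+Q^2/N$ for all $t\le T$, $x\in\T^d$ and $\rho\ge1/N$.
\end{enumerate}
If $d=3$, then also:
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em,start=3]
\item\label{E3} For each $t\le T$, every ball of radius $N^{-2/5}$ contains at most $M$ of the points $\bar X^j_t$.
\item\label{E4} For each $i$, $\#\{j\ne i:\min_{t\le T}|\bar X^i_t-\bar X^j_t|\le r'\}\preceq Nr^2$.
\item\label{E5} For $i\ne j$, $\sigma_N^2\int_0^T\big(|\bar Z^i_t-\bar Z^j_t|^2+N^{-2}\big)^{-1}\dd t\le CQ$.
\item\label{E6} For each $i$, $\frac1{N\eps}\sum_{j\ne i}\int_0^T\one_{|\bar X^i_t-\bar X^j_t|\le r'}\,\one_{|\bar V^i_t-\bar V^j_t|\le\varpi}\dd t\preceq\varsigma$.
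\end{enumerate}
\end{proposition}

\begin{proof}
Property \ref{E1} follows from Markov's inequality with high moments. When it holds, all speeds are at most $CQ$. We will use Chernoff's bound in the following form: if $S$ is a sum of independent variables in $[0,1]$, then $\PP(S\ge2\E S+Q)\le e^{-Q}$.

\emph{Proof of \ref{E2}.} Apply this bound and \eqref{eq:ball} to $Q^{-1}R_j\one_{R_j\le Q}\one_{|x-\bar X^j_t|\le\rho}$. Take a union bound over dyadic $\rho\in[1/N,4]$ and over a grid of mesh $N^{-2}$ in $(t,x)$. The bound on the speeds extends the estimate to all $(t,x,\rho)$, with a larger $C$.

\emph{Proof of \ref{E3}.} At a given time, a given ball of radius $2N^{-2/5}$ contains $M$ points with probability at most $(CN^{1-\frac25(3-\eta)})^M\le(CN^{-1/10})^M$. Use the same grid and take $M$ large.

\emph{Proof of \ref{E4}.} Under \ref{E1}, each $j$ counted there satisfies $|\bar X^i_t-\bar X^j_t|\le Cr$ at some time of a grid of mesh $r/Q$. Conditionally on $\bar Z^i$, these events are independent. By \eqref{eq:ball}, each has probability at most $CQr^{2-\eta}\preceq r^2$. Since $Nr^2\ge1$, Chernoff's bound concludes.

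\emph{Proof of \ref{E5}.} Put $\bar Y=\bar X^i-\bar X^j$ and $\bar U=\bar V^i-\bar V^j$. By \eqref{eq:auxbounds},
\begin{equation}\label{eq:pair}
\mathrm d\bar Y=\bar U\dd t,\qquad\mathrm d\bar U=b_t\dd t+\sigma_N\dd(B^i-B^j),\qquad|b_t|\le Ct^{-1/2}(|\bar Y_t|+|\bar U_t|).
\end{equation}
Let $H=\sum_{n=1}^3\sin^2(\pi\bar Y_n)+|\bar U|^2+N^{-2}$, which is comparable to $|\bar Z^i-\bar Z^j|^2+N^{-2}$. In dimension $3$,
\[
\Delta_{\bar U}\log H=\frac6H-\frac{4|\bar U|^2}{H^2}\ge\frac2H.
\]
The first-order drift terms in It\^o's formula for $\log H$ are bounded by $Ct^{-1/2}$. Hence $\mathcal I=\sigma_N^2\int_0^TH^{-1}\dd t$ satisfies
\[
2\mathcal I\le\log(H_T/H_0)+C+\mathcal M_T,
\]
where $\mathcal M$ is a continuous martingale with $\langle\mathcal M\rangle_T\le8\mathcal I$. The exponential martingale inequality gives $\mathcal M_T\le\langle\mathcal M\rangle_T/8+Q$ with probability at least $1-e^{-Q/4}$. Under \ref{E1}, $\log(H_T/H_0)\le C\log N$. Thus $\mathcal I\le CQ$, and a union bound over pairs concludes.

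\emph{Proof of \ref{E6}.} If $\beta<1/2$, the sum is $\preceq1$ by \ref{E2}, and $1/(N\eps)\le\varsigma$. In the other cases we only use $N\eps\ge1$. If $\sigma_N\ge N^{-1/5}$, then by \ref{E4} and \ref{E5} the sum is
\[
\preceq Nr^2\varpi^2\sigma_N^{-2}\le N^{-3/5+8\nu}\le\varsigma.
\]
In general, $\bar Z^j_t$ has a bounded density, so the sum over all pairs $i\neq j$ has expectation at most $CN^2r^3\varpi^3=CN^{-1+12\nu}$. It exceeds $\varsigma$ with probability at most $CN^{-1/2+13\nu}\le CN^{-1/3}$.
\end{proof}

A dyadic decomposition in \ref{E2} gives, for all $t$, $x$ and $\ell\le\rho\le\sqrt T$,
\begin{gather}
\frac1N\sum_j(|x-\bar X^j_t|+\ell)^{-d}\le C\ell^{-\eta}+\frac{CQ^2}{N\ell^d}\preceq1,\label{eq:sum0}\\
\frac1N\sum_jR_j(|x-\bar X^j_t|+\rho)^{-d-1}\le C\rho^{-1-\eta}+\frac{CQ^2}{N\rho^{d+1}}\le C\rho^{-3/2}.\label{eq:sum1}
\end{gather}
No power of $Q$ is lost in \eqref{eq:sum1}. This matters, because it will provide the constant in Gr\"onwall's lemma.

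\subsection{The near field}

We isolate the flow created during the last $\ell^2$ units of time:
\[
\un_t(x)=\frac1N\sum_j\int_{t_-}^tK_{t-s}(x-X^j_s)G^j_s\dd s,\qquad w=u^N-\bar u-\un.
\]
The quantity to be controlled is
\[
D(t)=\sup_{s\le t}\Big(\|w_s\|_\infty+\max_i|V^i_s-\bar V^i_s|\Big).
\]
It is continuous, and $D(0)=0$. \emph{Until the end of Section~\ref{sec:drag} we work on $\Omega_N$, on a time interval $[0,t_*]$ such that}
\begin{equation}\label{eq:boot}
t_*\le T,\qquad t_*<T_N,\qquad D(t_*)\le r.
\end{equation}
No constant will depend on $t_*$. On this interval, $|X^i_t-\bar X^i_t|\le tD(t)\le Tr$ and $|V^i_t|\le CQ$. Since $Tr\le\ell$, \eqref{eq:sum0} also holds for the points $X^j_t$. In particular, when $d=3$, a ball of radius $\ell$ contains $\preceq1$ of them.

For $s\in[t_-,t]$ we have $|X^j_t-X^j_s|\le CQ(t-s)\le\frac12\sqrt{t-s}$. Therefore
\begin{equation}\label{eq:Psi}
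\int_{t_-}^t|K_{t-s}(x-X^j_s)|\dd s\le C\Psi(x-X^j_t),\qquad\Psi(y)=\int_0^{\ell^2}\frac{\mathrm d\tau}{(|y|+\sqrt\tau+\eps)^d}.
\end{equation}
Direct integration gives
\[
\Psi(y)\le\frac{C\ell^2\log N}{(|y|+\ell)^2}\quad(d=2),\qquad\Psi(y)\le\frac{C\one_{|y|\le\ell}}{|y|+\eps}+\frac{C\ell^2}{(|y|+\ell)^3}\quad(d=3).
\]
Summing over $j$ with \eqref{eq:sum0}, we get
\begin{align}
d=2:\quad&\frac1N\sum_j\Psi(x-X^j_t)\preceq\varsigma;\label{eq:near2}\\
d=3:\quad&\frac1N\sum_{j:\,|x-X^j_t|>r}\Psi(x-X^j_t)\preceq\varsigma,\qquad\frac1N\sum_j\Psi(x-X^j_t)\preceq\varsigma+\frac1{N\eps}.\label{eq:near3}
\end{align}

\subsection{\emph{A priori} estimate on the drag forces}

In the critical case the near field is of order one and cannot be absorbed. The next lemma uses positivity in place of smallness.

\begin{lemma}\label{lem:cluster}
Assume the critical case. Let $t_0\le T$, and let $x^1,\dots,x^n:[0,t_0]\to\T^3$ be continuous curves. For $g\in C([0,t_0];\R^{3n})$ define
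\[
(\cA g)^i_t=\frac1N\sum_{j=1}^n\int_0^tK_{t-s}(x^i_t-x^j_s)g^j_s\dd s.
\]
Then $\|g\|_\infty\le C_n\|g+\cA g\|_\infty$, where $C_n$ does not depend on $N$, $t_0$ or the curves.
\end{lemma}

\begin{proof}
Since $\cA$ is causal, we may shorten the interval and assume $|g_{t_0}|=\|g\|_\infty$.

We first show that $\cA$ is nonnegative on $L^2(0,t_0)$. For $\mathbf k\in\mathbb Z^3$, let $P_{\mathbf k}$ be the symbol of $P$, and let $c_{\mathbf k}\ge0$ be the Fourier coefficient of $\vartheta_\eps$. Set $a_{\mathbf k}(t)=P_{\mathbf k}\sum_jg^j_te^{-2\pi\mathrm i\mathbf k\cdot x^j_t}$. Let $y_{\mathbf k}$ solve $y_{\mathbf k}'+4\pi^2|\mathbf k|^2y_{\mathbf k}=a_{\mathbf k}$ with $y_{\mathbf k}(0)=0$. Then
\begin{align*}
\int_0^{t_0}g\cdot\cA g\dd t&=\frac1N\sum_{\mathbf k}c_{\mathbf k}\operatorname{Re}\int_0^{t_0}\overline{a_{\mathbf k}}\cdot y_{\mathbf k}\dd t\\
&=\frac1N\sum_{\mathbf k}c_{\mathbf k}\Big(\frac12|y_{\mathbf k}(t_0)|^2+4\pi^2|\mathbf k|^2\int_0^{t_0}|y_{\mathbf k}|^2\dd t\Big)\ge0.
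\end{align*}

Now measure time in units of $\eps^2$. As $N\eps=1$, \eqref{eq:kernel} shows that the kernel of $\cA$ satisfies $|\cA(t,s)|\le C_n(1+t-s)^{-3/2}$. For $L\ge1$, let $\psi(t)=(1+(t_0-t)/L)^{-3/4}$. With $f=g+\cA g$, we have
\[
\psi f=(I+\cA+\mathcal R)(\psi g),\qquad\mathcal R(t,s)=\cA(t,s)\Big(\frac{\psi(t)}{\psi(s)}-1\Big).
\]
Here $0\le\psi(t)/\psi(s)-1\le\big((t-s)/(L+t_0-t)\big)^{3/4}$. So the squared Hilbert--Schmidt norm of $\mathcal R$ is at most
\[
C_n\int_0^\infty\frac{\tau^{3/2}\dd\tau}{(1+\tau)^3}\int_0^\infty\frac{\mathrm dt}{(L+t)^{3/2}}\le C_nL^{-1/2}.
\]
Fix $L=L(n)$ so that $\|\mathcal R\|_{L^2\to L^2}\le1/2$. Testing against $\psi g$ gives $\|\psi g\|_{L^2}\le2\|\psi f\|_{L^2}\le C_n\|f\|_\infty$. Finally $|\cA(t_0,s)|/\psi(s)\le C_n(1+t_0-s)^{-3/4}$, which is bounded in $L^2(\mathrm ds)$. Hence $|g_{t_0}|\le\|f\|_\infty+C_n\|\psi g\|_{L^2}\le C_n\|f\|_\infty$.
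\end{proof}

\begin{proposition}\label{prop:force}
On $[0,t_*]$ we have $\max_i|G^i_t|\preceq1$. Moreover,
\begin{equation}\label{eq:nearnorms}
\|\un_t\|_{L^{7/2}}\preceq\varsigma,\qquad\|\un_t\|_\infty\preceq\varsigma+\frac{\one_{d=3}}{N\eps}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf G=|G^{i_0}_{t_0}|$ be the maximum of $|G^i_t|$ over $i$ and $t\le t_*$. By definition,
\begin{equation}\label{eq:Geq}
|G^i_t+\un_t(X^i_t)|=|V^i_t-(\bar u_t+w_t)(X^i_t)|\le CQ.
\end{equation}
In the subcritical case, \eqref{eq:Psi}--\eqref{eq:near3} give $\|\un_t\|_\infty\le\mathsf G/2$. Hence $\mathsf G\le CQ$.

In the critical case, join $i$ and $j$ when $|X^i_{t_0}-X^j_{t_0}|\le2r$, and let $\mathcal C$ be the connected component of $i_0$. Then $\#\mathcal C\le M$. Otherwise $\mathcal C$ would have a connected subset with $M+1$ elements. The corresponding points $\bar X^j_{t_0}$ would lie in a ball of radius $(2M+T)r\le N^{-2/5}$, contrary to \ref{E3}.

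Let $\cA$ be the operator of Lemma~\ref{lem:cluster} for the curves $(X^j)_{j\in\mathcal C}$, let $G=(G^j)_{j\in\mathcal C}$, and put $\phi(t)=(1-(t_0-t)/\ell^2)_+$ on $[0,t_0]$. On the support of $\phi$, particles move by at most $CQ\ell^2=o(r)$. So particles outside $\mathcal C$ stay at distance more than $r$ from those in $\mathcal C$. By \eqref{eq:near3} and \eqref{eq:kernel}, for $i\in\mathcal C$ and $t\le t_0$,
\[
\phi(t)\,|\un_t(X^i_t)-(\cA G)^i_t|\preceq\mathsf G\Big(\varsigma+\frac1N\int_{\ell^2}^\infty\tau^{-3/2}\dd\tau\Big)\preceq\mathsf G\varsigma.
\]
Also
\[
|\cA(\phi G)-\phi\,\cA G|\le\frac{C\mathsf G}N\int_0^\infty\tau^{-3/2}\min(1,\tau/\ell^2)\dd\tau\le C\mathsf G\varsigma.
\]
With \eqref{eq:Geq}, this gives $\|(I+\cA)(\phi G)\|_\infty\le CQ+o(1)\mathsf G$. Lemma~\ref{lem:cluster} yields $\mathsf G\le CQ$ again.

The $L^\infty$ bound in \eqref{eq:nearnorms}, and both bounds when $d=2$, now follow from \eqref{eq:near2}--\eqref{eq:near3}. When $d=3$,
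\[
|\un_t(x)|\preceq\varsigma+\frac1N\sum_j\frac{\one_{|x-X^j_t|\le r}}{|x-X^j_t|+\eps}.
\]
For each $x$, the sum has $\preceq1$ nonzero terms. The integral of the last term raised to the power $7/2$ is therefore $\preceq N^{-5/2}\eps^{-1/2}\le N^{-2}$. It remains to note that $N^{-4/7}\le\varsigma$.
\end{proof}

\section{Quantitative estimation of $G^i-\bar G^i$}\label{sec:drag}

\subsection{Close encounters}

Condition \eqref{eq:boot} gives no lower bound on the distance between two particles once it is below $r$. It does determine their relative velocity up to $2r$, and this is enough after integration in time.

\begin{lemma}\label{lem:enc}
Let $d=3$. For every $i$,
\[
\frac1N\sum_{j\ne i}\int_0^{t_*}\frac{\one_{|X^i_t-X^j_t|\le r}}{|X^i_t-X^j_t|+\eps}\dd t\preceq\varsigma.
\]
\end{lemma}

\begin{proof}
For $j\ne i$, let $Y=X^i-X^j$, and let $\bar Y,\bar U$ be as in \eqref{eq:pair}. If $|Y|\le r$, then $|\bar Y|\le r'$. The times at which $|\bar U|\le\varpi$ are handled by \ref{E6}. The other times belong to one of the $O(\log N)$ sets
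\[
E_\lambda=\{t\le t_*:\ |\bar Y_t|\le r',\ \lambda\le|\bar U_t|\le2\lambda\},\qquad\lambda=2^n\varpi\le CQ,\quad n\geq0.
\]
We claim that
\begin{equation}\label{eq:claim}
\int_{E_\lambda}\frac{\mathrm dt}{|Y_t|+\eps}\preceq\frac1\lambda.
\end{equation}
By \ref{E4}, the total contribution of these sets is then $\preceq N^{-1}\cdot Nr^2/\varpi=\varsigma$, which proves the lemma.

Let $\theta=Q^{-8}\min(1,\lambda^2/\sigma_N^2)$, with $\theta=Q^{-8}$ if $\sigma_N=0$. Cut $[0,T]$ into intervals of length between $\theta/2$ and $\theta$. Let $I$ be one of them that contains a time $t_0\in E_\lambda$. Since $\theta\ge N^{-2}$, the increments of $\sigma_N(B^i-B^j)$ on $I$ are at most
\[
2\sigma_NQ\theta^{1/2-\eta}\le2\sigma_NQ^3\theta^{1/2}\le2\lambda/Q.
\]
By \eqref{eq:pair}, $S=\sup_I(|\bar Y|+|\bar U|)$ satisfies $S\le3\lambda+C\sqrt\theta\,S+2\lambda/Q$. Hence
\begin{equation}\label{eq:onI}
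S\le4\lambda,\qquad\sup_{t\in I}|\bar U_t-\bar U_{t_0}|\le\lambda/4.
\end{equation}

The number of such intervals $I$ is $\preceq1$. Indeed, if $\lambda\ge\sigma_N$, there are at most $CQ^8$ intervals altogether. If $\lambda<\sigma_N$, then by \eqref{eq:onI} each such $I$ contributes at least $c\sigma_N^2\theta/\lambda^2=cQ^{-8}$ to the left-hand side of \ref{E5}.

On $I\cap[0,t_*]$ we have $|Y|\le2r'+4\lambda\theta=o(1)$, so we may regard $Y$ as a curve near $0$ in $\R^3$. With $\mathbf e=\bar U_{t_0}/|\bar U_{t_0}|$, \eqref{eq:boot} and \eqref{eq:onI} give $\dot Y\cdot\mathbf e\ge3\lambda/4-2r\ge\lambda/2$. The change of variable $y=Y_t\cdot\mathbf e$ yields
\[
\int_{I\cap[0,t_*]}\frac{\mathrm dt}{|Y_t|+\eps}\le\frac2\lambda\int_{-1}^1\frac{\mathrm dy}{|y|+\eps}\le\frac{C\log N}\lambda.
\]
This proves \eqref{eq:claim}.
\end{proof}

\subsection{Self-interaction and main estimate}

\begin{proposition}\label{prop:drag}
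On $[0,t_*]$, the difference $g^i=G^i-\bar G^i$ can be written as $g^i_1+g^i_2$ with
\[
|g^i_1(t)|\le CD(t),\qquad\int_0^{t_*}|g^i_2(t)|\dd t\preceq\varsigma.
\]
\end{proposition}

\begin{proof}
The definition of $\Lambda_N$ gives $(I+\kappa_N)\bar G^i=\bar V^i-\bar u(\bar X^i)$. Therefore
\begin{equation}\label{eq:g}
g^i=f^i-\big(\un(X^i)-\kappa_N\bar G^i\big),\qquad f^i=V^i-\bar V^i-\big(\bar u(X^i)-\bar u(\bar X^i)\big)-w(X^i).
\end{equation}
By \eqref{eq:auxbounds} and $|X^i_t-\bar X^i_t|\le tD(t)$, we have $|f^i_t|\le CD(t)$. If $d=2$, take $g^i_1=f^i$ and use \eqref{eq:nearnorms}.

Let $d=3$. Put $\kk(\tau)=K_\tau(0)/N$ and $(\kk\star g)_t=\int_0^t\kk(t-s)g_s\dd s$. Then
\[
\un(X^i)-\kappa_N\bar G^i=\kk\star g^i+E_1+E_2+E_3,
\]
where $E_1$ is the contribution of the particles $j\ne i$ to $\un(X^i)$, and
\[
E_2(t)=\frac1N\int_{t_-}^tK_{t-s}(X^i_t-X^i_s)G^i_s\dd s-(\kk\star G^i)_t,\qquad E_3=\kk\star\bar G^i-\kappa_N\bar G^i.
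\]

\emph{Bound on $E_1$.} Proposition~\ref{prop:force}, \eqref{eq:Psi}, \eqref{eq:near3} and Lemma~\ref{lem:enc} give $\|E_1\|_{L^1(0,t_*)}\preceq\varsigma$.

\emph{Bound on $E_2$.} Since $|X^i_t-X^i_s|\le CQ(t-s)$ and $|G^i|\preceq1$, \eqref{eq:kernel} gives
\[
|E_2(t)|\preceq\frac1N\int_0^{\ell^2}\frac{\tau\dd\tau}{(\sqrt\tau+\eps)^4}+\frac1N\int_{\ell^2}^\infty\frac{\mathrm d\tau}{\tau^{3/2}}\preceq\varsigma.
\]

\emph{Bound on $E_3$.} By \eqref{eq:Gholder} and \eqref{eq:mobility},
\[
|E_3(t)|\preceq\frac1N\int_0^t\frac{(\tau/t)^{1/3}\dd\tau}{(\sqrt\tau+\eps)^3}+\frac1{N\sqrt t}\le\frac C{N(\eps t)^{1/3}}+\frac1{N\sqrt t}.
\]
As $\eps\ge1/N$, we get $\|E_3\|_{L^1(0,t_*)}\preceq N^{-2/3}\le\varsigma$.

\emph{Conclusion.} We have shown that $g^i+\kk\star g^i=f^i-E$ with $\|E\|_{L^1(0,t_*)}\preceq\varsigma$. The Volterra operator $I+\kk\star$ has an inverse of the form $I-\mathsf r\star$, with a continuous kernel $\mathsf r$. This inverse is bounded on $C([0,T])$ uniformly in $N$. In the subcritical case this holds because $\|\kk\|_{L^1(0,T)}\le C/(N\eps)\to0$. In the critical case it is Lemma~\ref{lem:cluster} for a single constant curve. Evaluating at time $T$ and using duality, we get $\|\mathsf r\|_{L^1(0,T)}\le C$. Now take $g^i_1=f^i-\mathsf r\star f^i$ and $g^i_2=-E+\mathsf r\star E$.
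\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Convergence at the optimal rate: Proof of Theorem~\ref{th:main}}

\paragraph{Step 1 -- Bound on $w$.}
Let $A=\infty$, and work on $\Omega_N$ under \eqref{eq:boot}. Subtracting \eqref{eq:aux} from \eqref{eq:mildN} gives $w_t=\xi_t+I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\cB(\bar u,\bar u)_t-\cB(u^N,u^N)_t,\\
I_2&=\frac1N\sum_j\int_0^{t_-}\Big(\big[K_{t-s}(x-X^j_s)-K_{t-s}(x-\bar X^j_s)\big]\bar G^j_s+K_{t-s}(x-X^j_s)g^j_1(s)\Big)\dd s,\\
I_3&=\frac1N\sum_j\int_0^{t_-}K_{t-s}(x-X^j_s)g^j_2(s)\dd s,\qquad
I_4=-\int_{t_-}^t\vartheta_\eps*J^{(\bar u,\Lambda_N,\sigma_N)}_{t-s,s}\dd s.
\end{align*}
Since $|w|\le1$, we have $|u^N\otimes u^N-\bar u\otimes\bar u|\le C|w|+C(1+|\un|)|\un|$. By \eqref{eq:nearnorms}, the last term is $\preceq\varsigma$ in $L^{7/2}$. Apply \eqref{eq:smooth} with $q=\infty$ and $q=7/2$. As $\frac12+\frac d7<1$, we get
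\[
|I_1|\le C\int_0^t(t-s)^{-1/2}D(s)\dd s+N^{-1/2}.
\]
In $I_2$ and $I_3$ we have $\sqrt{t-s}\ge\ell\ge2|X^j_s-\bar X^j_s|$. So the $j$th integrand of $I_2$ is at most $CD(s)R_j(|x-\bar X^j_s|+\sqrt{t-s})^{-d-1}$. By \eqref{eq:sum1},
\[
|I_2|\le C\int_0^t(t-s)^{-3/4}D(s)\dd s.
\]
For $I_3$, note that $|x-\bar X^j_t|+\ell\le CQ(|x-\bar X^j_s|+\sqrt{t-s})$. By \eqref{eq:sum0} and Proposition~\ref{prop:drag},
\[
|I_3|\preceq\frac1N\sum_j(|x-\bar X^j_t|+\ell)^{-d}\,\|g^j_2\|_{L^1(0,t_*)}\preceq\varsigma.
\]
Finally, \eqref{eq:J} gives $|I_4|\le C\ell^{2-\eta}\preceq\varsigma$.

\paragraph{Step 2 -- Closing the bootstrap.}
Both $V^i$ and $\bar V^i$ are driven by $\sigma_NB^i$, so $V^i_t-\bar V^i_t=-\int_0^tg^i_s\dd s$. Combine Proposition~\ref{prop:drag} with Step~1. Since $D$ is nondecreasing, we obtain
\[
D(t)\le\Xi+CN^{-1/2}+C\int_0^t(t-s)^{-3/4}D(s)\dd s,\qquad t\le t_*.
\]
The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{He} and \ref{E1} give
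\begin{equation}\label{eq:D}
D(t_*)\le C(\Xi+N^{-1/2})\le CQN^{-1/2}\le r/2.
\end{equation}
By continuity of $D$, \eqref{eq:boot} holds for every $t_*\le T$ with $t_*<T_N$. By \eqref{eq:nearnorms}, $u^N$ is bounded uniformly over these times. Proposition~\ref{prop:wp} then gives $T_N>T$, and we may take $t_*=T$.

\paragraph{Step 3 -- Conclusion.}
Recall that $u^N-\bar u=w+\un$. Estimate \eqref{eq:main1} follows from the first inequality in \eqref{eq:D}, Lemma~\ref{lem:fluct} and \eqref{eq:nearnorms}. If $d=2$ or $\beta<1/2$, then $\|\un_t\|_\infty\preceq\varsigma$, which gives the version in $L^\infty$. Estimate \eqref{eq:main2} then follows from \eqref{eq:auxbounds}.

In the subcritical case, the same bounds show that $\|u^N-u\|_\infty\to0$ uniformly on $\Omega_N$. If $A>\|u\|_\infty$, this solution therefore also solves the system with cut-off, and the two coincide by uniqueness. For $A<\infty$, \eqref{eq:crude} shows that the errors grow at most polynomially in $N$ in $L^{2q}(\Omega)$. Under \eqref{eq:star} we may take $m$ as large as we wish. The Cauchy--Schwarz inequality then bounds the contribution of $\Omega_N^c$ by $CN^{-1/2}$. \qed

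\subsection{Lower bounds: Proof of Theorem~\ref{th:sharp}}

Let $\Pi^i=\int_0^tG^{i,\infty}_s\dd s$. As $t\downarrow0$, $\Pi^i/t\to\Lambda(V^i_0-u^\circ(X^i_0))$. This limit is not almost surely constant, because $Z^i_0$ has a density. Fix $t\in(0,T]$ such that $\Pi^1$ is not almost surely constant.

Integrating the two fluid equations over $\T^d$ gives
\[
\int_{\T^d}(u^N_t-u_t)\dd x=\frac1N\sum_i\int_0^tG^i_s\dd s-\E\Pi^1.
\]
Since $V^i_t-V^{i,\infty}_t=\Pi^i-\int_0^tG^i_s\dd s$, we obtain
\[
\mathcal E_N\ge\Big|\int_{\T^d}(u^N_t-u_t)\dd x+\frac1N\sum_i(V^i_t-V^{i,\infty}_t)\Big|=\Big|\frac1N\sum_i(\Pi^i-\E\Pi^i)\Big|.
\]
By the central limit theorem, $\lim_{c\downarrow0}\limsup_N\PP(\mathcal E_N\le cN^{-1/2})=0$. This proves the lower bound unless $d=3$ and $1/2<\beta<1$.

In that case $\Lambda=I$. Dropping the index $i$, we have
\[
(I-\Lambda_N)\Pi=\bar V_t-V^\infty_t+\Lambda_N\int_0^t\big(\bar V_s-V^\infty_s-\bar u_s(\bar X_s)+u_s(X^\infty_s)\big)\dd s.
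\]
The matrix $\mathbb M$ is positive definite, so $I-\Lambda_N\ge cN^{\beta-1}I$. Take norms and expectations, and use \eqref{eq:auxbounds} and \eqref{eq:Lq} with $q=2$. Since $\E|\Pi|>0$, we get
\[
cN^{\beta-1}\le\sup_{s\le T}\|\bar u_s-u_s\|_{L^2}+\E\sup_{s\le T}|\bar Z_s-Z^\infty_s|.
\]
By Chebyshev's inequality, the expectation differs from the empirical average over $i$ by $O(N^{-1/2})$ in probability. With \eqref{eq:main1}, this gives $\mathcal E_N\ge cN^{\beta-1}-O(N^{-1/2})$ in probability. As $\beta>1/2$, the lower bound follows.

Finally, consider the critical case, and suppose that $(u,F)$ also solved \eqref{eq:PDE} with drag matrix $I$. Subtracting the two kinetic equations would give $\dive_v\big((I-\Lambda)(v-u)F\big)=0$. Test this against $|v-u_t(x)|^2$. This is allowed because $u$ is continuous, only derivatives in $v$ occur, and $F$ has finite moments. We get
\[
\int_0^T\!\!\iint(v-u)\cdot(I-\Lambda)(v-u)\,F\dd x\dd v\dd t=0.
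\]
This is impossible, since $I-\Lambda$ is positive definite and $F_t$ is a probability density. \qed

\subsection{Convergence in Bessel and weighted norms: Proof of Theorem~\ref{th:bessel}}

Set $\varrho_N=N^{-\frac12(1-d(\alpha+\beta))}$ and $\cH=L^2(\langle v\rangle^{2k}\mathrm dx\,\mathrm dv)$. We take $\eta$ small also in terms of $\alpha$ and $\zeta$. Since $\beta<1/2$, condition \eqref{eq:star} holds. By \eqref{eq:crude}, the contribution of $\Omega_N^c$ is negligible, as in Step~3 above. On $\Omega_N$ the cut-off is inactive, and \eqref{eq:D}, \eqref{eq:nearnorms} and \eqref{eq:g} give, for all $t\le T$,
\begin{equation}\label{eq:all}
\|u^N_t-\bar u_t\|_\infty+\max_i\big(|Z^i_t-\bar Z^i_t|+|G^i_t-\bar G^i_t|\big)\preceq N^{-1/2}.
\end{equation}

\paragraph{Step 1 -- The fluid.}
The difference of the forces in the equations for $u^N$ and $\bar u$ is
\[
\vartheta_\eps*\mu_s+\frac1N\sum_j\big(G^j_s\,\vartheta_\eps(x-X^j_s)-\bar G^j_s\,\vartheta_\eps(x-\bar X^j_s)\big).
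\]
By \eqref{eq:all}, the $j$th summand is $\preceq N^{-1/2}\eps^{-d-1}\one_{|x-\bar X^j_s|\le C\eps}$. As $N\eps^d\ge1$, \ref{E2} shows that the second term is $\preceq N^{-1/2}\eps^{-1}\le\varrho_N$. By \eqref{eq:ros}, the first term is $\preceq N^{-1/2}\eps^{-d/2}\le\varrho_N$ in $L^{q'}(\Omega\times[0,T]\times\T^d)$, with $q'=\max(p,q)$. Apply \eqref{eq:heatB} and H\"older's inequality in time, using \eqref{eq:all} for the bilinear terms. We get
\[
\Big\|\one_{\Omega_N}\sup_{t\le T}\|u^N_t-\bar u_t\|_{\gamma,p}\Big\|_{L^q(\Omega)}\le CN^\zeta\varrho_N.
\]
The difference $\bar u-u$ is estimated in Proposition~\ref{prop:aux}.

\paragraph{Step 2 -- The random part of $F^N-F$.}
Let $\bar S_t=\frac1N\sum_j\delta_{\bar Z^j_t}$, and let $\bar F_t$ be the density of $\bar Z^1_t$. For $\psi\in C_c^\infty(\R^{2d})$, put $\psi^N(x,v)=N^{d(\alpha+\beta)}\psi(N^\beta x,N^\alpha v)$. By Lemma~\ref{lem:lin},
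\begin{gather*}
\|\psi^N(\cdot-\bar Z^j_t)\|_\cH\le CR_j^kN^{d(\alpha+\beta)/2},\\
\|\psi^N(\cdot-\bar Z^j_t)-\psi^N(\cdot-\bar Z^j_s)\|_\cH\le CR_j^{k+1}N|t-s|^{1/3}.
\end{gather*}
Apply Rosenthal's inequality in $\cH$, with a large exponent, on a time grid of mesh $N^{-6}$. Use the second bound between grid points. For every $\zeta'>0$, this gives
\begin{equation}\label{eq:kde}
\Big\|\sup_{t\le T}\|(\bar S_t-\bar F_t)*\psi^N\|_\cH\Big\|_{L^q(\Omega)}\le CN^{\zeta'}\varrho_N.
\end{equation}
The density $\bar F_t$ is bounded and has bounded moments. So $\sup_t\|\bar S_t*\psi^N\|_\cH$ is bounded in $L^q(\Omega)$.

Now choose $\psi\ge0$ equal to $1$ on a neighbourhood of the support of $\vartheta^1\otimes\vartheta^2$. Note that $N^{-1/2+\max(\alpha,\beta)}\le\varrho_N$. By \eqref{eq:all} and the mean value theorem, on $\Omega_N$,
\[
|F^N_t-\bar S_t*\vartheta^N|\preceq\varrho_N\,\bar S_t*\psi^N.
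\]
Together with \eqref{eq:kde} for $\vartheta^N$, this gives
\[
\Big\|\one_{\Omega_N}\sup_{t\le T}\|F^N_t-\bar F_t*\vartheta^N\|_\cH\Big\|_{L^q(\Omega)}\le CN^\zeta\varrho_N.
\]

\paragraph{Step 3 -- The deterministic part.}
Let $\phi_t$ and $\bar\phi_t$ be the flows of \eqref{eq:lin} for $(u,I,\sigma)$ and $(\bar u,\Lambda_N,\sigma_N)$, with the same path $B$. Then
\[
F_t(z)=e^{dt}\,\E F^\circ(\phi_t^{-1}z),\qquad\bar F_t*\vartheta^N(z)=e^{t\operatorname{tr}\Lambda_N}\int\E F^\circ\big(\bar\phi_t^{-1}(z-y)\big)\vartheta^N(y)\dd y.
\]
Put $h_N=e_N+N^{-\alpha}$, and let $L\ge1$. Suppose that $z=(x,v)$ with $|v|\le L$, that $\sup_{[0,T]}|B|\le L$, and that $y\in\operatorname{supp}\vartheta^N$. Gr\"onwall's lemma backwards in time and \eqref{eq:auxbounds} give
\[
|\bar\phi_t^{-1}(z-y)-\phi_t^{-1}z|\le CLh_N=:h.
\]
If $|z_1-z_2|\le h$, comparison with the average of $F^\circ$ on the ball $B(z_1,h)$ gives
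\[
|F^\circ(z_1)-F^\circ(z_2)|\le\Theta(z_1)+\Theta(z_2),\qquad\Theta(z)=\frac C{h^{2d}}\int_{|y|\le2h}|F^\circ(z+y)-F^\circ(z)|\dd y.
\]
Here $\|\Theta\|_{L^2}\le C\omega(2h)\le CL\,\omega(h_N)$, because $\omega$ is nondecreasing and subadditive. Both flows have constant Jacobians, which are bounded above and below and differ by $O(h_N)$. The region $|v|>L$ and the event $\sup|B|>L$ contribute $O(L^{-n})$ for every $n$, by the moment bounds. Hence
\[
\sup_{t\le T}\|\bar F_t*\vartheta^N-F_t\|_\cH\le CL^{k+1}\omega(h_N)+C_nL^{-n}.
\]
Take $L=\omega(h_N)^{-\zeta/(k+1)}$ and $n$ large. The right-hand side is then at most $C\omega(h_N)^{1-\zeta}$, which completes the proof. \qed

\appendix
\section{Well-posedness of the fluid-particle system: Proof of Proposition~\ref{prop:wp}}\label{app}

Fix $N$, the initial data and the continuous paths $B^i$.

\paragraph{Local existence and uniqueness.}
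Given an admissible field $b$ on $[0,\tau]$, $\tau\le1$, solve the particle equations with $b$ in place of $u^N$. Let $\Gamma b$ be the resulting right-hand side of \eqref{eq:mildN}. Write $[b]=\sup_{t\le\tau}(\|b_t\|_\infty+t^{1/2}\|\nabla b_t\|_\infty)$. Choose $L=C(1+\|u^{\circ,N}\|_\infty)$ such that $[e^{t\Delta}u^{\circ,N}]\le L/2$.

For fixed $N$, the kernel $K$ and its derivatives are bounded. By \eqref{eq:smooth} and the Gr\"onwall argument of Lemma~\ref{lem:lin}(b), if $[b],[b']\le L$, then
\[
[\Gamma b-e^{t\Delta}u^{\circ,N}]\le C'\tau^{1/2},\qquad\|\Gamma b-\Gamma b'\|_\infty\le C'\tau^{1/2}\|b-b'\|_\infty.
\]
Here $C'$ depends on $N$, $L$, $\max_i|V^i_0|$ and $\max_i\sup_{[0,1]}|B^i|$. For small $\tau$, $\Gamma$ is thus a contraction of $\{[b]\le L\}$, which is complete for the uniform distance. The second inequality, applied on successive intervals, gives uniqueness among admissible solutions. The solution is measurable, being a limit of Picard iterates.

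If $u^N$ is bounded on a bounded interval $[0,T_N)$, then so are the $V^i$. The construction can then be restarted with a uniform time step, which contradicts maximality.

\paragraph{The case $A<\infty$.}
Here $|V^i|+|G^i|\le CR_i$. By \eqref{eq:mildN} and \eqref{eq:smooth},
\[
\|u^N_t\|_\infty\le C\eps^{-d}\max_iR_i+C\int_0^t(t-s)^{-1/2}\|u^N_s\|_\infty\dd s.
\]
The singular Gr\"onwall lemma gives $T_N=\infty$ and the uniform bound in \eqref{eq:crude}. The Bessel bound then follows from \eqref{eq:heatB}.

\paragraph{The case $d=2$, $A=\infty$.}
As in \cite{FLR2}, we use the vorticity. The force is smooth in $x$, so $u^N$ is smooth in $x$ for $t>0$ by parabolic regularity. Its vorticity solves a transport-diffusion equation, with a source bounded by $C_N(\|u^N_t\|_\infty+\max_i|V^i_t|)$. Let
\[
y(t)=\|\operatorname{curl}u^N_t\|_\infty+\Big|\int_{\T^2}u^N_t\dd x\Big|+\max_i|V^i_t-\sigma_NB^i_t|.
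\]
The Biot--Savart law gives $\|u^N_t\|_\infty\le Cy(t)$. By the maximum principle and \eqref{eq:part}, for $0<t_0<t<T_N$,
\[
y(t)\le y(t_0)+C_N\int_{t_0}^t\big(y(s)+\max_i|B^i_s|\big)\dd s.
\]
So $y$ remains bounded on bounded intervals, and $T_N=\infty$. \qed

\end{document}
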